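\documentclass[a4paper,10pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,bottom=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\O{\mathcal O}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\dd{\mathrm d}

\title{\bf A short proof of the almost global large deviations principle\\ for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berforini D'Aquino and Grande proved a large deviations principle for the supremum of solutions to the periodic Korteweg--de Vries equation with Gaussian data of size $\eps$, valid up to any polynomial time $\eps^{-n}$. We give a short, self-contained proof that uses no normal form, no action-angle variables and no approximate solution.

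First-order perturbation theory for the Lax operator shows that the Fourier moduli are almost constant for all time, and that nearby solutions separate at most linearly. The first fact implies, for topological reasons, that some initial datum has synchronized phases at any prescribed time. The second turns this datum into a ball of the required probability.

The proof needs only $H^2$ data, and at height $\eps^{1-\delta}$ it reaches the times $\exp(o(\eps^{-2\delta}))$.
\end{abstract}

\tableofcontents

\section{Introduction}

A sea made of many small waves occasionally produces a crest far higher than the typical one. When the initial state is random, the likelihood of such an extreme wave is a question of large deviations, a point of view put forward by Dematteis, Grafke and Vanden-Eijnden \cite{DGV}.

\smallskip

The answer depends on how the crest forms. In \emph{dispersive focusing}, the Fourier modes keep their sizes and their phases line up. This scenario was established by Garrido, Grande, Kurianski and Staffilani for the cubic NLS equation \cite{GGKS}, and by Berti, Grande, Maspero and Staffilani for gravity water waves \cite{BGMS}. In \emph{nonlinear focusing}, the modes exchange energy and high crests can become more likely than they were initially. This happens for the beating NLS equation \cite{Grande} and for the focusing NLS equation with quasi-periodic data \cite{XuLi}.

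\smallskip

For the KdV equation on the torus, Berforini D'Aquino and Grande \cite{BDG} showed that dispersive focusing gives the correct exponential rate on every polynomial timescale. Their proof is the only one we know of. It puts an arbitrary number of Hamiltonians of the KdV hierarchy simultaneously in Birkhoff normal form, deduces an approximate formula for the nonlinear phases, and synchronizes these with a random fixed point theorem.

\smallskip

The purpose of this note is to show that no formula for the phases is needed. It is enough to know that the relevant Fourier coefficients never vanish and that the flow is not too sensitive to the data. Both facts follow from one elementary computation with the eigenfunctions of the Lax operator.

\subsection{Main results}

We study the equation
\begin{equation}\label{eq:kdv}
u_t+u_{xxx}+uu_x=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
with the random initial datum
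\begin{equation}\label{eq:data}
u_\eps(0,x)=\eps\sum_{k\in\Z\setminus\{0\}}c_k\eta_ke^{ikx}.
\end{equation}
Here $(\eta_k)_{k\in\N}$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$, and $\eta_{-k}=\overline{\eta_k}$. The coefficients satisfy
\begin{equation}\label{eq:ck}
c_{-k}=c_k\ge0,\qquad \sum_{k\in\N}k^4c_k^2<\infty,\qquad \sigma^2:=\sum_{k\in\N}c_k^2>0 .
\end{equation}
The datum is then almost surely in $H^2(\T)$, and we denote by $u_\eps(t,x)$ the global solution.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ck}. Let $\lambda>0$ and $\delta\in(0,1)$, and let $T_\eps\ge0$ satisfy
\begin{equation}\label{eq:T}
\lim_{\eps\to0^+}\eps^{2\delta}\log(1+T_\eps)=0 .
\end{equation}
Then
\begin{equation}\label{eq:ldp}
\lim_{\eps\to0^+}\ \sup_{|t|\le T_\eps}\left|\eps^{2\delta}\log\P\Big(\sup_{x\in\T}u_\eps(t,x)\ge\lambda\eps^{1-\delta}\Big)+\frac{\lambda^2}{4\sigma^2}\right|=0 .
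\end{equation}
\end{theorem}

This statement compares with \cite{BDG} as follows.

\begin{itemize}
\item[1.] {\sc Timescales}: The choice $T_\eps=\eps^{-n}$ gives \cite[Theorem 1.1]{BDG}. One may also take $T_\eps=\exp(\eps^{-\gamma})$ with $0<\gamma<2\delta$. Condition \eqref{eq:T} is used only in the lower bound.

\item[2.] {\sc Regularity}: The version in \cite[Theorem 4.1]{BDG} requires data in $H^s$ with $s\ge12\lceil 7n/(1-\delta)\rceil^2$. Here $s=2$ suffices for all $n$ and $\delta$. As in \cite{BDG}, some of the $c_k$ may vanish.

\item[3.] {\sc Scope}: We rely on the exact Lax pair. The normal form in \cite{BDG} gives more information than \eqref{eq:ldp}, namely an approximation of the dynamics, and it may apply to equations that are integrable only up to a finite order. We do not recover these features.
\end{itemize}

The same argument identifies the mechanism. For $N\in\N$, and with $\arg$ taking values in $(-\pi,\pi]$, consider the event
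\[
\mathfrak P(N,\eps,t)=\big\{\,\hat u_{\eps,k}(t)\ne0\ \text{and}\ |\arg\hat u_{\eps,k}(t)|\le\eps\ \text{for all $1\le k\le N$ with $c_k>0$}\,\big\},
\]
where $\hat u_{\eps,k}(t)$ is the $k$-th Fourier coefficient of $u_\eps(t)$.

\begin{theorem}[Dispersive focusing]\label{thm:focusing}
In the setting of Theorem \ref{thm:main}, for every $N\in\N$,
\[
\lim_{\eps\to0^+}\ \sup_{|t|\le T_\eps}\left|\eps^{2\delta}\log\P\Big(\Big\{\sup_{x\in\T}u_\eps(t,x)\ge\lambda\eps^{1-\delta}\Big\}\cap\mathfrak P(N,\eps,t)\Big)+\frac{\lambda^2}{4\sigma^2}\right|=0 .
\]
\end{theorem}

The event in \cite[Theorem 1.2]{BDG} has the larger phase tolerance $\eps^{(1-\delta)/15}$. It lies between the events of our two theorems, so that result follows as well.

\subsection{Ideas of the proof}

We use two deterministic properties of solutions of size $\rho\ll1$ in $H^2$, both valid for all $t\in\R$ (Theorem \ref{thm:dyn}):
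\begin{itemize}
\item[(A)] the sequence of Fourier moduli moves by $\O(\rho^{3/2})$ in $\ell^1$;
\item[(B)] the time-$t$ flow is Lipschitz in $L^2$ with constant $\O(1+|t|)$.
\end{itemize}

\paragraph{From the dynamics to large deviations.}
The upper bound follows from (A) by estimating the supremum by the sum of the moduli, as in \cite{GGKS}. For the lower bound we keep the outline introduced in \cite{BGMS}: find an exactly synchronized datum by topology, then enlarge it to a neighborhood by a Lipschitz estimate. That linear growth of a Lipschitz constant gives access to long times was observed in \cite{BDG}.

The difference is that we run this argument on the true solution. Fix the moduli of $d$ large modes and let their phases range over a torus. By (A) these modes never vanish. The map from the phases at time $0$ to the phases at time $t$ is therefore homotopic to the identity, with time as the homotopy, and so it is onto. By (B), a ball of radius $\eps/(1+|t|)$ around a synchronized point consists of nearly synchronized points. Since $d$ is fixed, the small radius costs only a power of $\eps/(1+|t|)$. Our bound on the Gaussian measure of the ball does not depend on the phases of its center, so Fubini's theorem replaces the random fixed point theorem and the factorization property of \cite{BGMS,BDG}.

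\paragraph{From the Lax operator to the dynamics.}
The operator $-\pa_x^2-u/6$ has an eigenvalue at distance approximately $|\hat u_k|/6$ from $k^2/4$. Eigenvalues are conserved \cite{Lax}, which gives (A).

If $\psi_k$ is a corresponding normalized eigenfunction, then $\psi_k^2-1$ is close to $\cos(kx+\theta_k)$ for some $\theta_k$. These functions and their derivatives thus form a basis. In this basis the linearized equation is triangular: half of the coordinates stay bounded, and the other half have bounded increments. This gives (B).

The ingredients of this step are classical. The equation satisfied by squared eigenfunctions goes back to Gardner, Greene, Kruskal and Miura \cite{GGKM}. McKean and Trubowitz \cite{MT} used these squares and their derivatives to span the normal and tangent spaces of the isospectral tori. The triangular structure is known in KAM theory as automatic reducibility \cite{LGJV}. Far more precise descriptions of the flow are available through Birkhoff coordinates \cite{KP,KST}, whose possible use for this problem is mentioned in \cite{BDG}. We therefore do not present (A) and (B) as new facts about KdV. Our point is that they suffice, and that for small data they have short direct proofs.

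\subsection{Notation}\label{sec:notation}

\paragraph{Functional spaces.}
We set $\N=\{1,2,\dots\}$. For real functions we write $\ip fg=\frac1{2\pi}\int_0^{2\pi}fg\,\dd x$. We let $\norm f^2=\frac1{2\pi}\int_0^{2\pi}|f|^2\,\dd x$ and $\hat f_m=\frac1{2\pi}\int_0^{2\pi}fe^{-imx}\,\dd x$. The space $\dot H^s$ consists of the real, mean-zero functions on $\T$ with $\norm f_{\dot H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat f_k|^2<\infty$, and $\dot L^2=\dot H^0$. The norms of $\C^d$ and of $\ell^2=\ell^2(\N,\R)$ are denoted by $|\cdot|$.

\paragraph{Inequalities.}
The notation $a\lesssim b$ means $a\le Cb$. In Sections \ref{sec:lax} and \ref{sec:dyn} the constant $C$ is absolute, and $\rho_0>0$ is a small absolute constant that we decrease finitely many times. By Cauchy--Schwarz, $\sum_k|k||\hat f_k|\lesssim\norm f_{\dot H^2}$, so the $\dot H^2$ norm controls $\norm f_{L^\infty}$ and $\norm{f_x}_{L^\infty}$.

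\paragraph{Standard facts.}
Besides the spectral theorem and Brouwer's fixed point theorem, we use the following without proof.
\begin{itemize}
\item[(F1)] For each integer $s\ge2$, equation \eqref{eq:kdv} defines a global flow $S_t$ on $\dot H^s$, jointly continuous in the time and the datum \cite{Bourgain}, \cite[Chapter 3]{ET}. In particular, smooth data give smooth solutions.
\item[(F2)] Smooth solutions conserve $I(u)=\frac1{2\pi}\int_\T\big(u_{xx}^2-\frac53uu_x^2+\frac5{36}u^4\big)\,\dd x$ \cite{MGK}. This can be checked by integration by parts.
\item[(F3)] A linear equation $w_t=cw_{xxx}+a(t,x)w_x+b(t,x)w$ on a circle, with $c\in\R$ and $a,b$ real and smooth, has a unique global smooth solution for each smooth datum. This is the usual energy method.
\end{itemize}

\section{Eigenfunctions of the Lax operator}\label{sec:lax}

\subsection{Preliminaries}

Throughout this section $u$ is a smooth, real, mean-zero solution of \eqref{eq:kdv} with $\norm{u(0)}_{\dot H^2}\le\rho$, where $0<\rho\le\rho_0$. Then
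\begin{equation}\label{eq:apriori}
\norm{u(t)}_{\dot H^2}\le2\rho\qquad\text{for all }t\in\R .
\end{equation}
Indeed, $I(v)=\norm v_{\dot H^2}^2+\O(\norm v_{\dot H^2}^3)$ on the unit ball of $\dot H^2$. If the norm of $u(t)$ ever equalled $2\rho$, then (F2) would give $4\rho^2\le\rho^2+\O(\rho^3)$, which is false for small $\rho_0$.

The function $q=-u/6$ solves $q_t=-q_{xxx}+6qq_x$. Expanding the commutator shows that this is Lax's equation \cite{Lax}
\begin{equation}\label{eq:lax}
\pa_tL=BL-LB,\qquad L=-\pa_x^2+q,\qquad B=-4\pa_x^3+6q\pa_x+3q_x .
\end{equation}

Fix $k\in\N$ and let $L$ act on functions with $\psi(x+2\pi)=(-1)^k\psi(x)$. There it is self-adjoint with compact resolvent, and $\norm{(L-k^2/4)e^{ikx/2}}=\norm q$. Hence $L(0)$ has an eigenvalue $\mu_k$ with
\begin{equation}\label{eq:mu}
|\mu_k-k^2/4|\le\norm{q(0)}\le\rho .
\end{equation}
For small $\rho_0$, the numbers $\mu_1,\mu_2,\dots$ are distinct. Choose any real eigenfunction $\psi_k(0)$ for $\mu_k$ with norm one. It does not matter whether $\mu_k$ is simple.

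Let $\psi_k(t)$ solve $\pa_t\psi_k=B\psi_k$, using (F3) on $\R/4\pi\Z$. By uniqueness, $\psi_k(t)$ is real and satisfies the same boundary condition. Its norm is constant because $B$ is skew-symmetric. By \eqref{eq:lax}, the function $(L-\mu_k)\psi_k$ solves the same linear equation with zero datum. Therefore
\begin{equation}\label{eq:eigen}
L(t)\psi_k(t)=\mu_k\psi_k(t),\qquad\norm{\psi_k(t)}=1\qquad\text{for all }t\in\R .
\end{equation}

\subsection{Squared eigenfunctions}

We work with the smooth, $2\pi$-periodic, mean-zero functions
\[
e_k=\psi_k^2-1,\qquad f_k=\frac1k\,\pa_xe_k,\qquad k\in\N .
\]
The first lemma contains two exact identities.

\begin{lemma}\label{lem:identities}
For all $j,k\in\N$ and $t\in\R$,
\begin{gather}
\pa_te_k+\pa_x^3e_k+u\,\pa_xe_k=0,\label{eq:adjoint}\\
\ip{e_j(t)}{f_k(t)}=0.\label{eq:orth}
\end{gather}
\end{lemma}

\begin{proof}
Write $\psi=\psi_k$, $\mu=\mu_k$ and $p=\psi^2$. Since $\psi_{xx}=(q-\mu)\psi$, the equation $\psi_t=B\psi$ becomes $\psi_t=(4\mu+2q)\psi_x-q_x\psi$. It follows that
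\[
p_t=(4\mu+2q)p_x-2q_xp,\qquad p_{xxx}=4(q-\mu)p_x+2q_xp .
\]
The sum is $6qp_x=-up_x$, which proves \eqref{eq:adjoint}.

Next let $W=\psi_j\pa_x\psi_k-\psi_k\pa_x\psi_j$. Integration by parts gives
\[
k\ip{e_j}{f_k}=\tfrac12\ip{\psi_j^2}{\pa_x(\psi_k^2)}-\tfrac12\ip{\psi_k^2}{\pa_x(\psi_j^2)}=\ip{\psi_j\psi_k}{W}.
\]
If $j=k$, then $W=0$. If $j\neq k$, then $W_x=(\mu_j-\mu_k)\psi_j\psi_k$ with $\mu_j\ne\mu_k$. The last integrand is then a multiple of the derivative of the $2\pi$-periodic function $W^2$, and \eqref{eq:orth} follows.
\end{proof}

The second lemma is first-order perturbation theory, with errors uniform in time.

\begin{lemma}\label{lem:asymptotics}
For all $k\in\N$ and $t\in\R$,
\begin{equation}\label{eq:gap}
\Big|\,|\hat q_k(t)|-|\mu_k-k^2/4|\,\Big|\lesssim\frac{\rho^2}k ,
\end{equation}
and there is $\theta_k(t)\in\R$ such that
\begin{equation}\label{eq:trig}
\norm{e_k(t)-\cos(kx+\theta_k(t))}+\norm{f_k(t)+\sin(kx+\theta_k(t))}\lesssim\frac\rho k .
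\end{equation}
\end{lemma}

\begin{proof}
Expand $\psi=\psi_k(t)$ in the orthonormal basis $e^{imx}$, $m\in\frac k2+\Z$, and separate the frequencies $\pm k/2$:
\[
\psi=\chi+r,\qquad\chi=ae^{ikx/2}+\bar ae^{-ikx/2},\qquad a=\hat\psi_{k/2}.
\]
Let $g=(\mu_k-k^2/4-q)\psi$. Then $\norm g\lesssim\rho$ by \eqref{eq:apriori} and \eqref{eq:mu}, and \eqref{eq:eigen} reads
\begin{equation}\label{eq:fourier}
(m^2-k^2/4)\,\hat\psi_m=\hat g_m .
\end{equation}
For $m\ne\pm k/2$ we have $|m^2-k^2/4|=j\,(|m|+k/2)$, where $j=\big||m|-k/2\big|$ is a positive integer. Each value of $j$ occurs at most four times. Cauchy--Schwarz and Parseval therefore give
\begin{equation}\label{eq:r}
\norm r_{L^\infty}\le\frac2k\Big(4\sum_{j\in\N}j^{-2}\Big)^{1/2}\norm g\lesssim\frac\rho k,\qquad\norm{r_x}\le\norm g\lesssim\rho .
\end{equation}
Since $2|a|^2=1-\norm r^2$, we may assume $|a|\ge1/2$.

At $m=k/2$, equation \eqref{eq:fourier} says that $\hat g_{k/2}=0$. As $q$ has mean zero, this means
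\[
(\mu_k-k^2/4)\,a=\hat q_k\,\bar a+\widehat{(qr)}_{k/2}=\hat q_k\,\bar a+\O(\rho^2/k).
\]
Taking absolute values and dividing by $|a|$ proves \eqref{eq:gap}.

Finally, set $\theta_k=2\arg a$. Then $\chi^2=(1-\norm r^2)(1+\cos(kx+\theta_k))$, so
\[
e_k-\cos(kx+\theta_k)=2\chi r+r^2-\norm r^2\big(1+\cos(kx+\theta_k)\big).
\]
We have $|\chi|\le\sqrt2$ and $|\chi_x|\le k$. By \eqref{eq:r}, the right-hand side has norm $\O(\rho/k)$ and its derivative has norm $\O(\rho)$. This is \eqref{eq:trig}.
\end{proof}

\section{Dynamics}\label{sec:dyn}

We now deduce the two properties of the flow on which the probabilistic argument rests.

\begin{theorem}\label{thm:dyn}
There are absolute constants $\rho_0,C>0$ with the following property. If $0<\rho\le\rho_0$ and $u,v$ are solutions of \eqref{eq:kdv} in $\dot H^2$ with $\norm{u(0)}_{\dot H^2},\norm{v(0)}_{\dot H^2}\le\rho$, then for all $t\in\R$
\begin{gather}
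\sum_{k\in\N}\Big|\,|\hat u_k(t)|-|\hat u_k(0)|\,\Big|\le C\rho^{3/2},\label{eq:A}\\
\norm{u(t)-v(t)}\le C(1+|t|)\,\norm{u(0)-v(0)}.\label{eq:B}
\end{gather}
\end{theorem}

It suffices to treat smooth solutions. The general case follows by truncating the Fourier series of the data and passing to the limit with (F1).

\subsection{The Fourier moduli}

\begin{proof}[Proof of \eqref{eq:A}]
Since $\mu_k$ does not depend on $t$, estimate \eqref{eq:gap} shows that the $k$-th term in \eqref{eq:A} is $\O(\rho^2/k)$. By \eqref{eq:apriori} it is also $\O(\rho/k^2)$. The geometric mean of these bounds is $\O(\rho^{3/2}k^{-3/2})$, which is summable.
\end{proof}

\subsection{The linearized equation}

The linearization of \eqref{eq:kdv} at $u$ is
\begin{equation}\label{eq:lin}
w_t+w_{xxx}+(uw)_x=0 .
\end{equation}
Its smooth solutions have constant mean and satisfy
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\norm w^2=-\ip{u_x}{w^2}.
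\end{equation}
By \eqref{eq:apriori} we may assume $|u_x|\le1$. The propagator $P(t,s)$ of \eqref{eq:lin} therefore extends to $\dot L^2$, with norm at most $e^{|t-s|}$. The squared eigenfunctions improve this to linear growth.

\begin{prop}\label{prop:lin}
For all $w_0\in\dot L^2$ and $t\in\R$ we have $\norm{P(t,0)w_0}\lesssim(1+|t|)\norm{w_0}$.
\end{prop}

\begin{proof}
{\sc A moving basis.} For $\alpha,\beta\in\ell^2$ put
\[
F_t\alpha=\sum_{k\in\N}\alpha_kf_k(t),\qquad E_t\beta=\sum_{k\in\N}\beta_ke_k(t).
\]
The functions $-\sin(kx+\theta_k(t))$ and $\cos(kx+\theta_k(t))$, $k\in\N$, form an orthogonal basis of $\dot L^2$, and each has norm $2^{-1/2}$. By \eqref{eq:trig} and Cauchy--Schwarz, the map $(\alpha,\beta)\mapsto F_t\alpha+E_t\beta$ differs from $2^{-1/2}$ times a surjective isometry by an operator of norm $\lesssim\rho\,(\sum_kk^{-2})^{1/2}$. For small $\rho_0$ it is thus an isomorphism from $\ell^2\times\ell^2$ onto $\dot L^2$, and
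\begin{equation}\label{eq:riesz}
\tfrac14\big(|\alpha|^2+|\beta|^2\big)\le\norm{F_t\alpha+E_t\beta}^2\le|\alpha|^2+|\beta|^2\qquad\text{for all }t\in\R .
\end{equation}
We can therefore write
\[
w(t):=P(t,0)w_0=F_t\alpha(t)+E_t\beta(t).
\]

\smallskip\noindent{\sc The coordinates $\beta$ are bounded.} Equation \eqref{eq:adjoint} is the adjoint of \eqref{eq:lin}. Hence $\ip{w(t)}{e_k(t)}$ is constant in $t$, by integration by parts for smooth $w_0$ and by density in general. Combining this with \eqref{eq:orth} and \eqref{eq:riesz}, we get
\[
\tfrac14|\beta(t)|^2\le\norm{E_t\beta(t)}^2=\ip{w(t)}{E_t\beta(t)}=\ip{w_0}{E_0\beta(t)}\le\norm{w_0}\,|\beta(t)| .
\]
Thus $|\beta(t)|\le4\norm{w_0}$ for all $t$.

\smallskip\noindent{\sc The coordinates $\alpha$ have bounded increments.} Differentiating \eqref{eq:adjoint} in $x$ shows that each $f_k$ solves \eqref{eq:lin}, so $P(t,s)F_s=F_t$. The identity $w(t)=P(t,s)w(s)$ then becomes
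\[
F_t\big(\alpha(t)-\alpha(s)\big)=P(t,s)E_s\beta(s)-E_t\beta(t).
\]
For $|t-s|\le1$ the right-hand side has norm $\lesssim\norm{w_0}$, so $|\alpha(t)-\alpha(s)|\lesssim\norm{w_0}$ by \eqref{eq:riesz}. Since $|\alpha(0)|\le2\norm{w_0}$, summing over unit time steps gives $|\alpha(t)|\lesssim(1+|t|)\norm{w_0}$. The upper bound in \eqref{eq:riesz} completes the proof.
\end{proof}

\subsection{The Lipschitz bound}

\begin{proof}[Proof of \eqref{eq:B}]
The difference $w=v-u$ solves $w_t+w_{xxx}+(uw)_x=-ww_x$. Since $\ip w{ww_x}=0$, identity \eqref{eq:energy} still holds, and $\norm{w(s)}\le e^{|s|}\norm{w(0)}$. The inequalities $\norm w_{L^\infty}^2\lesssim\norm w\norm{w_x}$ and $\norm{w_x}^2\le\norm w\norm w_{\dot H^2}$, together with \eqref{eq:apriori}, give $\norm{ww_x}\lesssim\norm w^{5/4}$. By Duhamel's formula and Proposition \ref{prop:lin},
\[
\norm{w(t)}\le C(1+|t|)\norm{w(0)}+C_t\norm{w(0)}^{5/4},
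\]
where $C$ is absolute and $C_t$ depends only on $t$.

Now divide the segment from $u(0)$ to $v(0)$ into $n$ equal parts. All division points are smooth and have $\dot H^2$ norm at most $\rho$. Applying the last inequality to consecutive points and summing, we obtain
\[
\norm{w(t)}\le C(1+|t|)\norm{w(0)}+C_t\,n^{-1/4}\norm{w(0)}^{5/4}.
\]
Letting $n\to\infty$ gives \eqref{eq:B}.
\end{proof}

\section{Large deviations principle}\label{sec:ldp}

From now on we assume \eqref{eq:ck}, fix $\lambda>0$ and $\delta\in(0,1)$, and write
\[
h=\eps^{1-\delta},\qquad\text{so that}\qquad\eps\ll h\ll1 .
\]
Constants may depend on $(c_k)$ and on the other fixed parameters, but never on $\eps$ or $t$.

The events in Theorems \ref{thm:main} and \ref{thm:focusing} are contained in the event of Proposition \ref{prop:upper} below, and they contain the event of Proposition \ref{prop:lower}. These two propositions therefore prove both theorems.

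\subsection{Upper bound}

\begin{prop}\label{prop:upper}
We have
\[
\limsup_{\eps\to0^+}\ \eps^{2\delta}\log\P\Big(\sup_{t\in\R}\,\sup_{x\in\T}u_\eps(t,x)\ge\lambda h\Big)\le-\frac{\lambda^2}{4\sigma^2}.
\]
\end{prop}

\begin{proof}
We start with two Gaussian tail bounds. Since $\P(|\eta_k|>r)=e^{-r^2}$, for $s\ge0$ we have
\[
\E\,e^{s|\eta_k|}=1+s\int_0^\infty e^{sr-r^2}\,\dd r\le1+\sqrt\pi\,s\,e^{s^2/4}\le e^{\sqrt\pi s+s^2/4}.
\]
Let $X=\sum_{k\in\N}c_k|\eta_k|$ and $m=\sqrt\pi\sum_{k\in\N}c_k<\infty$. By independence, $\E\,e^{sX}\le e^{ms+\sigma^2s^2/4}$. Markov's inequality with $s=2R/\sigma^2$ gives
\begin{equation}\label{eq:tail1}
\P(X\ge m+R)\le e^{-R^2/\sigma^2},\qquad R\ge0 .
\end{equation}
Moreover, for small $\kappa>0$ we have $\E\exp\big(\kappa\eps^{-2}\norm{u_\eps(0)}_{\dot H^2}^2\big)=\prod_{k\in\N}(1-2\kappa k^4c_k^2)^{-1}<\infty$. Hence
\begin{equation}\label{eq:tail2}
\P\big(\norm{u_\eps(0)}_{\dot H^2}>h^{3/4}\big)\lesssim\exp\big(-\kappa\,\eps^{-2\delta}h^{-1/2}\big).
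\end{equation}
This is negligible at the scale $\eps^{-2\delta}$, because $h\to0$.

Outside the event in \eqref{eq:tail2}, estimate \eqref{eq:A} with $\rho=h^{3/4}$ gives, for all $t$ and $x$,
\[
u_\eps(t,x)\le2\sum_{k\in\N}|\hat u_{\eps,k}(t)|\le2\eps X+Ch^{9/8}.
\]
A supremum of at least $\lambda h$ then forces $X\ge\frac12(\lambda-Ch^{1/8})\,\eps^{-\delta}$, and \eqref{eq:tail1} concludes the proof.
\end{proof}

\subsection{Lower bound and dispersive focusing}

\begin{prop}\label{prop:lower}
If $N\in\N$ and $T_\eps$ satisfies \eqref{eq:T}, then
\[
\liminf_{\eps\to0^+}\ \inf_{|t|\le T_\eps}\eps^{2\delta}\log\P\Big(\{u_\eps(t,0)\ge\lambda h\}\cap\mathfrak P(N,\eps,t)\Big)\ge-\frac{\lambda^2}{4\sigma^2}.
\]
\end{prop}

\begin{proof}
Fix $\lambda'>\lambda$ and a finite nonempty set $\Lambda\subseteq\{k\in\N: c_k>0\}$ that contains every $k\le N$ with $c_k>0$. Let $d=\#\Lambda$ and $\sigma_\Lambda^2=\sum_{k\in\Lambda}c_k^2$. Split the datum as
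\[
u_\eps(0)=U(\eta_\Lambda)+\eps Y,\qquad U(z)=2\eps\operatorname{Re}\sum_{k\in\Lambda}c_kz_ke^{ikx},\qquad\eta_\Lambda=(\eta_k)_{k\in\Lambda}\in\C^d .
\]
The random function $Y$ is independent of $\eta_\Lambda$ and does not depend on $\eps$. Choose $K$ with $\P(\norm Y_{\dot H^2}\le K)\ge1/2$.

Fix $t\in\R$ and $y\in\dot H^2$ with $\norm y_{\dot H^2}\le K$ and $\hat y_k=0$ for $k\in\Lambda$. All constants and smallness conditions on $\eps$ below are uniform in $t$ and $y$. For $z\in\C^d$ let
\[
v^z(\tau)=S_\tau\big(U(z)+\eps y\big).
\]
Consider the torus
\[
\mathcal T=\{z\in\C^d:\ |z_k|=r_k\ \text{for all }k\in\Lambda\},\qquad r_k=\frac{\lambda'c_k}{2\sigma_\Lambda^2}\,\eps^{-\delta}.
\]
The radii are chosen so that
\begin{equation}\label{eq:radii}
2\eps\sum_{k\in\Lambda}c_kr_k=\lambda'h,\qquad|z|=\frac{\lambda'}{2\sigma_\Lambda}\,\eps^{-\delta}\quad\text{for }z\in\mathcal T .
\end{equation}
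If $\operatorname{dist}(z,\mathcal T)\le1$, then $\norm{v^z(0)}_{\dot H^2}\lesssim h$, so Theorem \ref{thm:dyn} applies for small $\eps$. For these $z$ and all $\tau\in\R$, estimate \eqref{eq:A} yields
\begin{equation}\label{eq:moduli}
\sum_{k\in\Lambda}\Big|\,|\hat v^z_k(\tau)|-\eps c_kr_k\Big|+\sum_{k\in\N\setminus\Lambda}|\hat v^z_k(\tau)|\lesssim h^{3/2}+\eps=o(h).
\end{equation}
Each $\eps c_kr_k$ is a fixed positive multiple of $h$. In particular,
\begin{equation}\label{eq:nonzero}
|\hat v^z_k(\tau)|\gtrsim h\qquad\text{for all }k\in\Lambda,\ \tau\in\R .
\end{equation}

\smallskip\noindent{\sc Step 1: one synchronized datum.} By \eqref{eq:nonzero} and (F1), the maps
\[
G_\tau:\mathcal T\to\mathcal T,\qquad G_\tau(z)=\left(r_k\,\frac{\hat v_k^z(\tau)}{|\hat v_k^z(\tau)|}\right)_{k\in\Lambda},
\]
are well defined and jointly continuous in $(\tau,z)$. Since $G_0$ is the identity, $G_t$ is homotopic to the identity. In angular coordinates it therefore lifts to a map $\phi\mapsto\phi+g(\phi)$ of $\R^d$, where $g$ is continuous and periodic, hence bounded. Brouwer's theorem, applied to $-g$ on a large ball, gives $\phi^*$ with $\phi^*+g(\phi^*)=0$. The corresponding point $z^*\in\mathcal T$ satisfies
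\[
\hat v_k^{z^*}(t)>0\qquad\text{for all }k\in\Lambda .
\]

\smallskip\noindent{\sc Step 2: a ball of extreme waves.} Let $b=\eps/(1+|t|)$ and $|z-z^*|\le b$. By \eqref{eq:B},
\[
|\hat v_k^z(t)-\hat v_k^{z^*}(t)|\lesssim(1+|t|)\,\norm{U(z-z^*)}\lesssim\eps^2 .
\]
Together with \eqref{eq:nonzero}, this gives $|\arg\hat v^z_k(t)|\lesssim\eps^2/h=\eps^{1+\delta}$ for $k\in\Lambda$. Thus, for small $\eps$,
\begin{equation}\label{eq:good1}
\hat v_k^z(t)\ne0\quad\text{and}\quad|\arg\hat v_k^z(t)|\le\eps\qquad\text{for all }k\in\Lambda .
\end{equation}
By \eqref{eq:moduli} and \eqref{eq:radii}, it follows that
\begin{equation}\label{eq:good2}
v^z(t,0)\ge2\cos(\eps)\sum_{k\in\Lambda}|\hat v^z_k(t)|-2\sum_{k\in\N\setminus\Lambda}|\hat v^z_k(t)|=\lambda'h+o(h)\ge\lambda h .
\end{equation}

\smallskip\noindent{\sc Step 3: the probability of the ball.} The vector $\eta_\Lambda$ has density $\pi^{-d}e^{-|z|^2}$, and a ball of radius $b$ in $\C^d$ has volume $\pi^db^{2d}/d!$. Since $b\le1$, \eqref{eq:radii} shows that every such ball centered on $\mathcal T$ has Gaussian measure at least
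\[
p(\eps,t)=\frac1{d!}\Big(\frac\eps{1+|t|}\Big)^{2d}\exp\Big(-\Big(\frac{\lambda'\eps^{-\delta}}{2\sigma_\Lambda}+1\Big)^2\Big).
\]
By (F1), the event in the statement has the form $\{(\eta_\Lambda,Y)\in\mathcal A\}$ for a Borel set $\mathcal A$. By \eqref{eq:good1} and \eqref{eq:good2}, the section of $\mathcal A$ over each $y$ as above contains one of these balls. Fubini's theorem applied to $\mathcal A$, which requires no measurable choice of $z^*$, gives
\[
\P\Big(\{u_\eps(t,0)\ge\lambda h\}\cap\mathfrak P(N,\eps,t)\Big)\ge\tfrac12\,p(\eps,t)\qquad\text{for all }t\in\R .
\]
By \eqref{eq:T}, $\eps^{2\delta}\log p(\eps,t)$ tends to $-(\lambda')^2/(4\sigma_\Lambda^2)$ uniformly for $|t|\le T_\eps$. The lower limit in the statement is therefore at least this number. To conclude, let $\lambda'$ decrease to $\lambda$ and let $\Lambda$ increase to $\{k\in\N:c_k>0\}$.
\end{proof}

\end{document}
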